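\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nm}{\mathcal N}
\newcommand{\Dd}{\mathcal D}
\DeclareMathOperator{\disc}{disc}

\title{Median eigenvalues of graphs of maximum degree at least ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The HL-index $R(G)$ of a graph $G$ is the larger of the absolute values of its median eigenvalues. Mohar conjectured that $R(G)\leqslant\sqrt{d-1}$ for all graphs of maximum degree $d$. The conjecture was known for $d\geqslant75$ and was open for $64$ smaller values of $d$. We prove it for every $d\geqslant10$, which leaves $d=4,6,7,8,9$. The bound is attained whenever a projective plane of order $d-1$ exists. The proof compares the spectral moments of $G$ with the discriminants of the irreducible factors of its characteristic polynomial.

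\vspace{4mm}
\noindent{\bf AMS Mathematics Subject Classification (2020):} 05C50, 11R06, 11R29.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and the eigenvalues of a graph are those of its adjacency matrix. Let $G$ have order $n$ and eigenvalues $\lambda_1\geqslant\cdots\geqslant\lambda_n$. Its \emph{median eigenvalues} are $\lambda_{\lfloor(n+1)/2\rfloor}$ and $\lambda_{\lceil(n+1)/2\rceil}$, and its \emph{HL-index} $R(G)$ is the larger of their absolute values. Fowler and Pisanski \cite{FP} studied this parameter because of its connection with the HOMO-LUMO gap of a molecule.

Mohar \cite{Mo} proved that $R(G)\leqslant\sqrt d$ if $G$ has maximum degree $d$. He conjectured that the correct bound is $\sqrt{d-1}$, the value for the incidence graph of a projective plane of order $d-1$, and he verified this for $d=3$. Mohar and Tayfeh-Rezaie \cite{MT} settled the bipartite case, and showed that all other connected bipartite graphs even satisfy $R(G)\leqslant\sqrt{d-2}$. Acharya, Jeter and Jiang \cite{AJJ} extended this sharper statement to all connected graphs with $d=3$, and Chen, Wang and Zhang \cite{CWZ} obtained related bounds for sparse graphs. The strongest general result is due to Acharya, Jiang and Zhang \cite{AJZ}. They proved that the median eigenvalues are always at most $\sqrt{d-1}$. They also proved the lower bound $-\sqrt{d-1}$ when $G$ is triangle-free, when $d-1$ is a square, and when $d\geqslant75$. This left $64$ values of $d$ open.

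In this paper we show that $R(G)\leqslant\sqrt{d-1}$ for every graph of maximum degree $d\geqslant10$ (Theorem~\ref{main}). This settles $59$ of the $64$ values. It does not complete the conjecture, since our proof does not cover $d=4,6,7,8,9$.

Two ingredients come from earlier work on this problem: the fourth moment estimate of van Dam, Haemers and Koolen \cite{DHK} in the form used in \cite{AJZ}, and the idea from \cite{AJZ} that the product of the nonzero numbers $\lambda_i^2-(d-1)$ is an integer. We optimize the combination of the two for $d\geqslant41$, but below that they leave room for a counterexample. In such a graph half of the eigenvalues would crowd into a short interval just below $-\sqrt{d-1}$. We show that some irreducible factor of the characteristic polynomial would then have a smaller discriminant than any totally real field of its degree. Four types of factors escape this estimate, and they are excluded by Diophantine arguments. The use of discriminants against crowded conjugates goes back to Schur \cite{Sch} and Siegel \cite{Sie} on the trace problem; see also \cite{Sm,OSS}. It appears to be new for median eigenvalues.

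\section{A bound from the spectral moments}

Until Section~\ref{last} we fix an integer $d\geqslant11$. Logarithms are natural. Put
$$q=d-1,\quad \theta=\sqrt q,\quad a=2\theta,\quad L=\log a,\quad N=d^2-d+1=(d-\theta)(d+\theta),$$
and write $\mu=\lambda^2-q$. We define
\begin{gather*}
z=\frac{1-2.3(d-\theta)^{-2}}{(d+\theta)^2},\qquad g(u)=1-zu^2,\qquad \rho=g(a),\qquad g_1=g(a+1.26),\\
\beta=2-2zN,\qquad \gamma=\frac{2\beta}3,\qquad \tau=\frac{\gamma}{a\rho},\qquad
x_0=\frac{\gamma}{2a-\tau-\gamma/a},\qquad y_0=\sqrt{\frac{\gamma}{2\rho}},\\
\kappa=\log(ay_0),\qquad \Lambda=\log(a^2x_0y_0),\qquad B=\frac{3.25}\gamma-\frac12+\kappa-\log N,
\end{gather*}
and the quartic polynomial
$$V(\lambda)=(\lambda-\theta)^2-z\mu^2+\tau(\lambda-\theta)=(\lambda-\theta)^2g(\lambda+\theta)+\tau(\lambda-\theta).$$
The important constant is $\Lambda$, which measures how far the moments and the norm of $\mu$ fall short of a contradiction. Here are some rounded values.
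$$\begin{array}{c|ccccccc}
d&11&13&16&19&27&40&41\\ \hline
\beta&0.9346&0.8709&0.7986&0.7436&0.6420&0.5431&0.5374\\
\tau&0.1219&0.1013&0.0808&0.0673&0.0467&0.0313&0.0305\\
g_1&0.7239&0.7589&0.7978&0.8261&0.8732&0.9118&0.9138\\
\kappa&1.3679&1.4119&1.4664&1.5116&1.6042&1.7082&1.7147\\
B&1.374&1.453&1.586&1.730&2.143&2.831&2.884\\
\Lambda&0.2192&0.1885&0.1527&0.1241&0.0667&0.0016&-0.0026
\end{array}$$

\begin{lemma}\label{num}
{\rm(i)} We have $\kappa>1/2$, $B>0$, $3(a+1.2)^2\leqslant1/z$, and $V\geqslant3.25$ on $[\theta+2.2,d]$.

{\rm(ii)} If $d\geqslant41$, then $\Lambda<0$.

{\rm(iii)} If $d\leqslant40$ and $K=B+0.45$, then
\begin{gather*}
1.844\leqslant L\leqslant2.545,\qquad \Lambda\leqslant0.315(2.545-L)\leqslant0.221,\qquad 0.44\leqslant\kappa-L/2\leqslant0.45,\\
K\geqslant1.8,\quad \log N\leqslant2.75K,\quad ax_0\leqslant0.318,\quad y_0^2\leqslant0.386,\quad 0.36\leqslant\gamma\leqslant0.6231,\\
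\rho\geqslant0.808,\quad g_1\geqslant0.723,\quad \frac{\rho}{g(a+0.9)}\leqslant1.08,\quad \frac\rho{g_1}\leqslant1.117,\quad \frac{\rho}{g(a+2.2)}\leqslant1.241.
\end{gather*}
\end{lemma}

\begin{proof}
The derivative $V'$ is concave for $\lambda\geqslant0$ and $V'(\theta)>0$. So it suffices to check $V\geqslant3.25$ at $\theta+2.2$ and at $d$, where $V(d)=2.3+\tau(d-\theta)$. For $d\leqslant49$ every assertion now follows by substitution.

Let $d\geqslant50$, so $\theta\geqslant7$. From $\beta=(4\theta+4.6/(d-\theta))/(d+\theta)$ we get
$$\frac{8\theta}{3(d+\theta)}\leqslant\gamma\leqslant\frac8{3(\theta+1)}.$$
Also $1/z\geqslant(\theta^2+\theta+1)^2\geqslant3(a+1.2)^2$. Hence $\rho\geqslant15/16$, $g(a+2.2)>0.9$ and $\tau(d-\theta)>1$, which gives the bound on $V$. Next, $e^{2\kappa}=2q\gamma/\rho>29$ and $B>1.2(\theta+1)-4\log(\theta+1)>0$. Finally $2a-\tau-\gamma/a\geqslant0.997\cdot2a$, so
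$$e^\Lambda\leqslant\frac{\theta}{0.997\sqrt{15/8}}\Bigl(\frac8{3(\theta+1)}\Bigr)^{3/2}<0.99.\qedhere$$
\end{proof}

We call $\lambda\in[-d,d]$ \emph{low} if $\lambda<-\theta$, \emph{high} if $\lambda>\theta+2.2$, and \emph{middle} otherwise. Its \emph{cost} $C(\lambda)$ is $V(\lambda)-V(-\theta)$ if $\lambda$ is low, and $V(\lambda)$ otherwise. Note that $V(-\theta)=4q-2\tau\theta>0$.

\begin{lemma}\label{moment}
Let $G$ have order $n$ and maximum degree at most $d$. If at least $n/2$ of its eigenvalues are low, then $\sum_iC(\lambda_i)\leqslant\beta n/2$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix and let $d_v$ be the degree of $v$. The off-diagonal entries of $A^2-qI$ are nonnegative integers with sum $\sum_vd_v(d_v-1)$, so the sum of their squares is at least as large. Hence
$$\sum_iV(\lambda_i)\leqslant\sum_v\Bigl(d_v+q-z\bigl((d_v-q)^2+d_v(d_v-1)\bigr)-\tau\theta\Bigr).$$
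The summand increases with $d_v\in[0,d]$, because $z(2d+1)<1$. At $d_v=d$ it equals $(V(-\theta)+\beta)/2$. Subtracting $V(-\theta)$ for each low eigenvalue gives the result.
\end{proof}

Put $c=-\Lambda/2$ if $d\geqslant41$ and $c=0.45$ if $d\leqslant40$. Let $f$ be a monic irreducible integer polynomial of degree $k$ with all roots in $[-d,d]$, and suppose that it has $r$ low, $s$ middle and $b$ high roots. We say that $f$ is \emph{bad} if
\begin{equation}\label{bad}
\sum_{f(\lambda)=0}C(\lambda)\leqslant\frac{\beta k}2+\gamma\Bigl(2\kappa+2c+\frac12\Bigr)\Bigl(r-\frac k2\Bigr).
\end{equation}
Our aim is to prove that no polynomial is bad.

A divisor of $\lambda^2-q$ is not bad, since for it the left side of (\ref{bad}) is nonnegative and the right side is $\gamma k(1/2-\kappa-c)<0$. So for bad $f$ the product $\Nm=\prod_{f(\lambda)=0}(\lambda^2-q)$ is a nonzero integer.

We write low roots as $-\theta-x$ and middle roots as $\theta+y$, and we set
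$$\xi=\frac x{x_0},\qquad \zeta=\frac y{y_0}\sqrt{\frac{g(a+y)}\rho},\qquad \varphi(u)=u-1-\log u\geqslant0.$$
Thus $\zeta^2=2y^2g(a+y)/\gamma$. The \emph{excess} of a root is
$$e(\lambda)=\frac{C(\lambda)}\gamma-\log|\mu|+
\begin{cases}\Lambda-\kappa-1&\text{if $\lambda$ is low,}\\ \kappa-1/2&\text{otherwise.}\end{cases}$$
Since $\beta/\gamma=3/2$, inequality (\ref{bad}) is equivalent to
\begin{equation}\label{E}
\sum_{f(\lambda)=0}e(\lambda)+\log|\Nm|\leqslant E:=r\Lambda+c(r-s-b).
\end{equation}

\begin{lemma}\label{excess}
Let $\lambda\neq\pm\theta$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[\rm(i)] If $\lambda$ is low, then $C/\gamma\geqslant\xi+x/a$ and $e\geqslant\varphi(\xi)$.
\item[\rm(ii)] If $\lambda$ is middle, then $C/\gamma=\zeta^2/2+y/(a\rho)$ and $e\geqslant\varphi(\zeta^2)/2$.
\item[\rm(iii)] If $\lambda$ is high, then $e+\log|\mu|\geqslant B+\log N$ and $e\geqslant B$.
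\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $C=(2a-\tau)x+x^2g(a+x)\geqslant(2a-\tau)x=\gamma(\xi+x/a)$. Moreover, $\log|\mu|=\log x(a+x)\leqslant\log\xi+\Lambda-\kappa+x/a$.

(ii) The formula for $C$ is immediate. Let $u=a+y$ and $H(u)=\log u-\frac12\log g(u)$. Then $H'(u)=1/(ug(u))$, and
$$ug(u)-ag(a)=(u-a)\bigl(1-z(u^2+ua+a^2)\bigr)$$
has the sign of $u-a$ by Lemma~\ref{num}(i). Hence $H(u)\leqslant H(a)+y/(a\rho)$. As $|\mu|=|y|u$, this says that $\log|\mu|\leqslant\log|\zeta|+\kappa+y/(a\rho)$.

(iii) Here $C\geqslant3.25$ and $|\mu|\leqslant N$.
\end{proof}

\begin{theorem}\label{large}
If $d\geqslant41$, then no polynomial is bad.
\end{theorem}

\begin{proof}
The left side of (\ref{E}) is nonnegative, whereas $E=\Lambda k/2<0$.
\end{proof}

\section{Irreducible factors and their discriminants}

In this section and the next, $11\leqslant d\leqslant40$ and $f$ is bad. We use the bounds of Lemma~\ref{num}(iii) without further mention. For a real sequence $v$, let $\Dd(v)=\prod_{i<j}(v_i-v_j)^2$. Let $h(j)=\sum_{i=1}^ji\log i$.

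We need two known results. The first gives the maxima in the electrostatic problems of Stieltjes and Schur, which are attained at the zeros of Laguerre and Hermite polynomials; see \cite[Sections 6.7 and 6.71]{Sz}.

\begin{theorem}[\cite{Sch,Sz}]\label{stieltjes}
Let $t,S>0$. For positive $\xi_1,\dots,\xi_r$, and for real $v_1,\dots,v_s$ with mean $\bar v$,
\begin{align*}
\log\Dd(\xi)+\sum_i(t\log\xi_i-S\xi_i)&\leqslant h(r)+\sum_{j=0}^{r-1}(t+j)\log(t+j)-r(t+r-1)(1+\log S),\\
\log\Dd(v)-\frac S2\sum_j(v_j-\bar v)^2&\leqslant h(s)-\binom s2(1+\log S).
\end{align*}
\end{theorem}

\begin{theorem}[\cite{Vo}]\label{voight}
A totally real number field of degree $k\geqslant2$ has discriminant at least $D_k$, where $D_k=14^k$ for $k\geqslant10$, and $D_2,\dots,D_9$ are
$$5,\quad 49,\quad 725,\quad 14641,\quad 300125,\quad 20134393,\quad 282300416,\quad 9685993193.$$
\end{theorem}

The discriminant of $f$ is a positive multiple of the discriminant of the field generated by a root, so $\disc f\geqslant D_k$. We now bound it from above. Put $\delta=r-s$, $Y=\sum_jy_j$ and $v_j=y_j/y_0$.

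\begin{lemma}\label{disc}
Let $t,w>0$, $S=t+w$ and $\varepsilon=0.008\max\{0,2s+b-w\}$, and suppose that $\varepsilon<S$. Then
\begin{equation}\label{master}
\log\disc f\leqslant X+\Psi+\Omega+r(t+r-1)\Lambda+Sc\delta-\delta(r+s-1-w)\kappa+(r+s-\delta^2)L,
\end{equation}
where, with $\psi(u)=u\log(u/S)-u+S$ and $\ell=2r/a-w/(a\rho)-2b/(d-\theta)$,
\begin{align*}
X&=h(r)-\binom r2(1+\log S)+\sum_{j=0}^{r-1}\psi(t+j)+r(t+r-1)\log\frac S{S-\varepsilon},\\
\Psi&=\log\Dd(v)+\ell Y-\frac12\sum_j\bigl(w(\zeta_j^2-1)+t\varphi(\zeta_j^2)\bigr),\\
\Omega&=b\bigl(2r\log(d+\theta)+(2s+b-1)\log(d-\theta)-SK-w\log N\bigr).
\end{align*}
If moreover $t\geqslant2w$ and $2.24w+1.62b\leqslant4r$, then
\begin{equation}\label{Psi}
\Psi\leqslant h(s)-\binom s2\Bigl(1+\log\frac w{1.08}\Bigr)+\frac{ws}2+0.00522\,\frac{s(2r-w)^2}w.
\end{equation}
\end{lemma}

\begin{proof}
A low root and a middle root are at distance $a+x+y$. A high root is at distance at most $d+\theta+x$ from a low root, at most $d-\theta-y$ from a middle root, and at most $d-\theta$ from another high root. Using $\log(1+u)\leqslant u$ and $d+\theta\geqslant2a$, we get
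\begin{align*}
\log\disc f\leqslant{}&\log\Dd(\xi)+\log\Dd(v)+r(r-1)(\Lambda-\kappa-L)+s(s-1)(\kappa-L)+2rsL\\
&+\frac{2s+b}a\sum_ix_i+\Bigl(\frac{2r}a-\frac{2b}{d-\theta}\Bigr)Y+2br\log(d+\theta)+b(2s+b-1)\log(d-\theta).
\end{align*}
To the right side add
$$t\Bigl(E-\sum e\Bigr)+w\Bigl(E-\sum(e+\log|\mu|)\Bigr),$$
which is nonnegative by (\ref{E}), and apply Lemma~\ref{excess} to each root. Since $x_0/a\leqslant0.008$, the low roots contribute at most
$$\log\Dd(\xi)+\sum_i\bigl(t\log\xi_i-(S-\varepsilon)\xi_i+S\bigr)-wr(\Lambda-\kappa).$$
By Theorem~\ref{stieltjes} this is at most $X-wr(\Lambda-\kappa)$. The middle roots contribute at most $\Psi-ws\kappa$. Collecting terms gives (\ref{master}).

For (\ref{Psi}) we first note that every middle root satisfies
$$v^2\leqslant1.08\bigl(\zeta^2+2\varphi(\zeta^2)\bigr).$$
Indeed, $v^2=\zeta^2\rho/g(a+y)$, which settles the case $y\leqslant0.9$. If $y>0.9$, then $v^2\leqslant1.241\zeta^2$ and so $\zeta^2\geqslant1.69$, which gives $2\varphi(\zeta^2)\geqslant0.19\zeta^2$. As $t\geqslant2w$, it follows that
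$$\Psi\leqslant\log\Dd(v)-\frac w{2.16}\sum_j(v_j-\bar v)^2+\frac{ws}2+s\Bigl(\ell y_0\bar v-\frac w{2.16}\bar v^2\Bigr).$$
The last term is at most $0.54s\ell^2y_0^2/w$. The remaining hypothesis ensures that $|\ell|\leqslant(2r-w)/a$. Now use $a^2\geqslant40$ and Theorem~\ref{stieltjes}.
\end{proof}

\begin{theorem}\label{types}
If $f$ is bad, then $b=0$ and $(r,s)$ is one of $(1,0)$, $(1,1)$, $(2,2)$, $(3,3)$.
\end{theorem}

\begin{proof}
Put $m=(r+s)/2$. By (\ref{E}) and Lemma~\ref{excess}, we have $r\geqslant1$ and
\begin{equation}\label{bK}
0\leqslant bK\leqslant0.221r+0.45\delta=0.221m+0.5605\delta.
\end{equation}
Hence $\delta\geqslant-0.4m$ and $b\leqslant0.124m+0.311\delta$. If $\delta<0$, then $r\geqslant3$ and so $m\geqslant3.5$. Also $b=0$ if $r\leqslant4$ and $\delta\leqslant1$.

Assume that $m\geqslant1$, and apply Lemma~\ref{disc} with $w=m$ and $t=2m$. Its hypotheses hold, and $\varepsilon\leqslant0.0112m$. We estimate the terms in turn.

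The Euler--Maclaurin formula gives $h(j)\leqslant(\frac{j^2+j}2+\frac1{12})\log j-\frac{j^2}4+\frac14$ for $j\geqslant1$. Together with $\log(j/m)\leqslant j/m-1$, this yields (also for $s=0$)
$$h(r)+h(s)-\Bigl(\binom r2+\binom s2\Bigr)\log m\leqslant\Bigl(2m+\frac16\Bigr)\log m-\frac{m^2}2+\Bigl(\frac38+\frac1{4m}\Bigr)\delta^2+\frac12.$$
We have $\psi(u)\leqslant0.57(S-u)^2/S$ for $u\geqslant2S/3$. Since $\delta\leqslant2m$, it follows that
$$\sum_{j=0}^{r-1}\psi(t+j)\leqslant\frac{0.19}m\sum_{j=0}^{r-1}(m-j)^2\leqslant0.0634m^2+0.095m+0.032+0.016\delta^2.$$
The last term of $X$ is at most $0.00375(3m^2+2m\delta+\delta^2/4)$. The last term of (\ref{Psi}) is at most $0.01044m^2$, because $s(m+\delta)^2\leqslant2m^3$. Adding up, we obtain $\log\disc f\leqslant P+Q+\Omega$, where
\begin{align*}
P&=(3\Lambda-1.425)m^2+(2m+\tfrac16)\log m+(1.606-\Lambda+2L)m+0.532,\\
Q&=\bigl(0.015+\tfrac1{4m}+\tfrac\Lambda4-L\bigr)\delta^2+\bigl((0.52+2\Lambda)m+0.294-\tfrac\Lambda2-(m-1)\kappa\bigr)\delta.
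\end{align*}

Next we bound $\Omega$. Let $\delta^+=\max\{\delta,0\}$. We have $\log\frac{d+\theta}{d-\theta}\leqslant0.33K$ and $\log(d-\theta)\leqslant1.375K$, so
\begin{align*}
\Omega&=b\Bigl(m\log N+\delta\log\frac{d+\theta}{d-\theta}+(b-1)\log(d-\theta)-3mK\Bigr)\\
&\leqslant bK\,(0.76\,\delta^+-0.079m-1.375).
\end{align*}
Thus $\Omega\leqslant0$ for $\delta\leqslant1$. For $\delta\geqslant2$, we insert (\ref{bK}) and maximize over $m\geqslant0$ to get $\Omega\leqslant0.7\delta(\delta-1.8)$.

The coefficient of $\Lambda$ in $P+Q$ is $r(t+r-1)>0$, so we may replace $\Lambda$ by $0.315(2.545-L)$. We may also replace $\kappa$ by $L/2+0.44$ if $\delta\geqslant0$, and by $L/2+0.45$ if $\delta<0$. The resulting bound is an affine function of $L$. It therefore suffices to examine the two points
$$\text{I}:\ (L,\Lambda)=(1.844,\,0.221),\qquad\text{II}:\ (L,\Lambda)=(2.545,\,0).$$
At these points $P-\log D_{2m}$ is at most the following.
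$$\begin{array}{c|rrrrrrrrr}
m&1&1.5&2&2.5&3&3.5&4&4.5&5\\ \hline
\text{I}&3.24&3.82&3.94&3.60&3.06&1.12&0.50&-1.27&-3.18\\
\text{II}&4.20&4.77&4.53&3.51&1.96&-1.32&-3.62&-7.39&-11.6
\end{array}$$
For $m\geqslant5$, differentiation shows that $P-2m\log14+0.025m^2$ is decreasing at I and that $P-2m\log14+0.148m^2$ is decreasing at II. Both are therefore negative for $m\geqslant5$. The remaining terms are bounded as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item If $\delta=0$, then $Q+\Omega\leqslant0$.
\item If $\delta=1$ and $m\geqslant3.5$, then $Q+\Omega\leqslant-1.55$ at both points.
\item If $\delta\geqslant2$, then $\delta^2/(4m)\leqslant\delta/2$ gives $Q+\Omega\leqslant-2.7-0.8m$ at I and $Q+\Omega\leqslant-7$ at II.
\item If $\delta<0$, then $Q+\Omega$ is at most $-1.7\delta^2+(0.41m-1.55)|\delta|$ at I and at most $-2.45\delta^2+(1.203m-2.01)|\delta|$ at II. These are at most $0.025m^2$ and $0.148m^2$, respectively, which suffices for $m\geqslant5$. If $m<5$, then $\delta=-1$ and $m\in\{3.5,4.5\}$. Here both expressions are negative, except that the second is below $1$ when $m=4.5$.
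\end{itemize}
Comparing with the table, we obtain the contradiction $\disc f<D_{2m}\leqslant D_k$, unless $\delta=0$ and $m\leqslant4$, or $\delta=1$ and $m\leqslant2.5$. In these cases $b=0$.

Three of the remaining cases are excluded by other choices of $w$ and $t$. The next table gives the upper bounds on $\log\disc f$ from (\ref{master}) and (\ref{Psi}), with the same replacements for $\Lambda$ and $\kappa$.
$$\begin{array}{c|cc|rr|r}
(r,s)&w&t&\text{I}&\text{II}&\log D_{r+s}\\ \hline
(2,1)&0.3&1.2&3.61&3.44&>3.89\\
(3,2)&1&2&7.84&6.94&>9.59\\
(4,4)&3&7&19.21&15.98&>19.45
\end{array}$$
Only the four pairs in the statement are left.
\end{proof}

\section{Factors of small degree}

The four types in Theorem~\ref{types} require more of the arithmetic of $f$.

\begin{theorem}\label{small}
If $11\leqslant d\leqslant40$, then no polynomial is bad.
\end{theorem}

\begin{proof}
Suppose first that $(r,s)=(1,0)$. The root is an integer below $-\theta$, so $x\geqslant\sqrt{q+1}-\theta$ and $\xi>3$. Then $e>\varphi(3)>0.9>E$, contrary to (\ref{E}).

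From now on $r=s\leqslant3$ and $E=r\Lambda\leqslant0.663<\log2$. Hence $|\Nm|=1$. Let $\bar x$, $\bar\xi$, $\bar y$ and $\chi$ be the means of the numbers $x_i$, $\xi_i$, $y_j$ and $\zeta_j^2$. By (\ref{E}), Lemma~\ref{excess} and the convexity of $\varphi$,
$$\bar\xi<1.82,\qquad \bar x\leqslant0.092,\qquad \chi<2.26,\qquad |\zeta_j|<1.9.$$
We have $|\zeta|\geqslant|y|/y_0$ for $y<0$, and $\zeta$ increases with $y$ on $[0,2.2]$. It follows that $-1.2\leqslant y_j\leqslant1.26$.

Let $T=Y-\sum x_i$ be the sum of the roots of $f$, which is an integer. We claim that $|T|<r$. If $T\geqslant r$, then $\bar y\geqslant1$ and $\chi\geqslant2g_1/\gamma>2.3$, which is impossible. If $T<-r$, then $\bar y<-1.2$, which is also impossible. Let $T=-r$. Then $-1\leqslant\bar y\leqslant-0.908$, so $\chi\geqslant\bar y^2/y_0^2>2.13$. By (\ref{bad}) and Lemma~\ref{excess}, $\bar\xi+\chi/2+\bar y/(a\rho)\leqslant3/2$, and hence $\bar\xi<0.64$. But then $\bar y<-0.96$ and $\chi>2.3$. This proves the claim.

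If $r=1$, then $T=0$ and $y=x\leqslant0.092$. So $\zeta^2<0.05$ and $e>1$, a contradiction. For $r=2,3$ we consider
$$M=\sum_i(2ax_i+x_i^2)+\sum_jy_j^2=\sum_{f(\lambda)=0}\lambda^2-2rq-aT.$$
The integer $\sum\lambda^2$ has the parity of $T$, so
\begin{equation}\label{par}
M\in T(1-a)+2\mathbb Z.
\end{equation}
Moreover,
\begin{equation}\label{cost}
M+\tau T-z\sum\mu^2=\sum C\leqslant r\beta.
\end{equation}
Since $z\sum\mu^2\leqslant(1-g_1)(\sum x_i^2+\sum y_j^2)\leqslant(1-g_1)M$, we get
\begin{equation}\label{up}
M\leqslant(r\beta-\tau T)/g_1.
\end{equation}

\medskip\noindent{\bf The case $r=2$.}
Now $\varphi(\zeta_j^2)\leqslant0.884$, so $0.426<|\zeta_j|<1.727$ and $|y_j|\geqslant0.18$. Also $Y=T+\sum x_i$ with $0<\sum x_i\leqslant0.184$. If $T=0$, then $y_1$ and $y_2$ must have opposite signs. If $T=\pm1$, they have the same sign. Indeed, opposite signs would give some $y_j\geqslant1.18$ and $\zeta_j>1.78$ when $T=1$, and $\bigl||\zeta_1|-|\zeta_2|\bigr|\geqslant0.816/y_0>1.31$ when $T=-1$.

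Let $u+v\lambda$, with $u,v\in\mathbb Z$, be the remainder of $f$ modulo $\lambda^2-q$. Then $\Nm=f(\theta)f(-\theta)=u^2-qv^2$, where
$$f(\theta)=y_1y_2(a+x_1)(a+x_2),\qquad f(-\theta)=x_1x_2(a+y_1)(a+y_2).$$
In particular $|f(\theta)|>1$ and $0<f(-\theta)<1$.

Suppose that $T=0$. Then $u^2-qv^2=-1$ and $u<0$. By (\ref{par}) and (\ref{up}), $M=2$. This determines the two coefficients of $f$ after the leading one, so $f=\mu^2-\mu+v\lambda+u$. Summing over the roots gives $\sum\mu^2=2+4|u|$. Using (\ref{cost}) and $|y_1y_2|\leqslant M/2=1$, we obtain
$$\frac{1-\beta}{2z}-\frac12\leqslant|u|<\frac{|f(\theta)|}2\leqslant\frac{(a+0.092)^2}2.$$
The outer inequality fails for $q\geqslant14$. For $q\leqslant13$ we get $|u|<27$, and the only solutions of $u^2-qv^2=-1$ are $(q,|u|)=(10,3)$ and $(13,18)$. For these values of $q$ the left side exceeds $6$ and $24$, respectively. This is a contradiction.

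Suppose that $T=\pm1$. Then $u^2-qv^2=1$ and
$$0<va<f(\theta)\leqslant Y^2(a+0.092)^2/4.$$
Thus $v<0.361a$, and $v<0.258a$ if $T=-1$. This leaves the pairs $(q,v)$ in the table below, with $T=1$ when $q=12$. From $f(-\theta)=1/f(\theta)$ we get
$$M\geqslant4a\sqrt{x_1x_2}+Y^2/2\geqslant3.68/\sqrt{f(\theta)}+0.33.$$
So $M>0.8$ in every case, and $M>1.3$ if $v=1$. Then (\ref{par}) yields the lower bounds in the last row.
$$\begin{array}{c|ccccccccc}
q&12&15&20&24&30&32&33&35&39\\
v&2&1&2&1&2&3&4&1&4\\ \hline
M>{}&2.07&2.74&1.94&2.79&1.95&1.68&1.51&2.83&1.48
\end{array}$$
On the other hand, $\sum x_i^2+\sum y_j^2\leqslant(\sum x_i)^2+Y^2\leqslant1.44$, so (\ref{cost}) gives $M\leqslant2\beta-\tau T+1.44(1-g_1)$. This is less than $2$ in all listed cases, less than $1.72$ for $q\geqslant20$, and less than $1.42$ for $q\geqslant30$. Again we have a contradiction.

\medskip\noindent{\bf The case $r=3$.}
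We apply (\ref{master}) with $w=2$ and a sharper bound on $\Psi$. Here $3.52/a\leqslant\ell\leqslant4/a$ and $\sum x_i\leqslant0.276$. Label the roots so that $y_1$ and $y_2$ have the same sign and $y_3$ is not between them. Put
$$p=(\zeta_1-\zeta_2)^2,\qquad U=2\zeta_1\zeta_2+\zeta_3^2.$$
Then $\sum\zeta_j^2=p+U$ and $|\zeta_1\zeta_2\zeta_3|\leqslant(U/3)^{3/2}$.

The derivative of $\zeta$ with respect to $y/y_0$ is
$$\frac{g(a+y)-zy(a+y)}{\sqrt{\rho\,g(a+y)}}.$$
It lies in $[1,1.076]$ for $-1.2\leqslant y\leqslant0$. For $0\leqslant y\leqslant1.26$ it lies in $[0.886,1]$, and in $[0.948,1]$ if $q\geqslant18$. If $\sigma$ is a lower bound for it between $y_1$ and $y_2$, then $0.86p\leqslant(v_1-v_2)^2\leqslant p/\sigma^2$. For any $\omega\geqslant\rho/g_1$ we also have
\begin{align*}
0<(v_1-v_3)(v_2-v_3)&=\frac32\sum v_j^2-\frac{Y^2}{2y_0^2}-(v_1-v_2)^2\\
&\leqslant W:=\frac32\omega(p+U)-\frac{Y^2}{2y_0^2}-0.86p.
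\end{align*}
Therefore
$$\Psi\leqslant\log\frac p{\sigma^2}+2\log W-\frac S2(p+U-3)+\frac{3t}2\log\frac U3+\ell Y.$$
For a parameter $Z>0$, use $\log W\leqslant\log Z-1+W/Z$ and maximize separately over $p$ and $U$. For the values chosen below both maxima exist, and we get
\begin{equation}\label{Psi3}
\Psi\leqslant2\log\frac Z\sigma-\log\Bigl(\frac S2-\frac{3\omega-1.72}Z\Bigr)+\frac{3t}2\log\frac t{S-6\omega/Z}+\ell Y-\frac{Y^2}{Zy_0^2}.
\end{equation}
We shall contradict $\log\disc f\geqslant\log300125>12.61$.

Let $q\geqslant18$. Take $t=9$, $Z=4$, $\omega=1.052$ and $\sigma=0.948$. Since $y_0^2\leqslant0.286$ in this range, the last two terms of (\ref{Psi3}) sum to at most $\ell^2y_0^2\leqslant0.064$. Hence $\Psi\leqslant0.688$. Also $X\leqslant-5.174$, and $33\Lambda+6L\leqslant17.058$ because $L\geqslant\log\sqrt{72}$. Thus $\log\disc f<12.58$, a contradiction.

Let $q\leqslant17$. Take $t=5$, $Z=3.5$ and $\omega=1.117$. Then $X\leqslant-3.666$, and (\ref{master}) and (\ref{Psi3}) give
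\begin{equation}\label{sext}
\log\disc f\leqslant14.44-0.615L-2\log\sigma+\ell Y-0.74Y^2.
\end{equation}

If $T=2$, then $Y\geqslant2$, and with $\sigma=0.886$ the right side is less than $12$.

If $T<0$, then $Y\leqslant-0.724$, and we claim that $y_1,y_2<0$. Otherwise $1.9>|\zeta_3|\geqslant1.165+\zeta_1+\zeta_2$, and the total excess of the first two roots is at least $\varphi(0.368^2)>1$. So we may take $\sigma=1$. The right side of (\ref{sext}) is then at most $14.053-0.615L-2.548/a$. This decreases with $a$ and is less than $12.52$ for $q=10$.

It remains to treat $T\in\{0,1\}$. We have
$$1=|\Nm|\leqslant a^6e^{(Y+\sum x_i)/a}\prod x_i\prod|y_j|.$$
Applying the inequality of means to the nine numbers $ax_i,ax_i,y_j^2$, we find that
$$M\geqslant9a^{-2/3}e^{-0.35/a}.$$
So $M>2.1$, and $M>2.41$ if $q\leqslant11$. If $T=0$, then (\ref{up}) gives $M<3.9$, contrary to (\ref{par}). If $T=1$, then the lower bound together with (\ref{par}) gives the second row below, and (\ref{up}) gives the third.
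$$\begin{array}{c|ccccccc}
q&11&12&13&14&15&16&17\\ \hline
M\geqslant{}&4.36&4.07&3.78&3.51&3.25&3&2.75\\
M\leqslant{}&3.50&3.32&3.16&3.03&2.91&2.80&2.71
\end{array}$$
Hence $q=10$, $T=1$ and $M=9-2\sqrt{10}<2.676$.

In this last case $\sum y_j^2\geqslant Y^2/3\geqslant1/3$. The values of $\mu$ at the low roots therefore have mean $(M-\sum y_j^2+\sum x_i^2)/6\leqslant0.404$. Since $|\Nm|=1$, the middle roots satisfy $\sum\mu^2\geqslant3/0.404^2>18.3$. The equality in (\ref{cost}) now gives $\sum C\leqslant3\beta-0.094$, so (\ref{E}) holds with $E-0.15$ in place of $E$. In the proof of Lemma~\ref{disc}, this lowers the bound by $0.15S=1.05$. With $Y\geqslant1$ and $\sigma=0.886$, the right side of (\ref{sext}) is less than $13.45$. So $\log\disc f<12.4$, the final contradiction.
\end{proof}

\section{Median eigenvalues}\label{last}

We take the bound on the upper median eigenvalue, and the case $d=10$, from \cite[Theorems 1.1 and 1.3]{AJZ}.

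\begin{theorem}[\cite{AJZ}]\label{ajz}
Let $G$ have maximum degree $d\geqslant3$. Then its median eigenvalues are at most $\sqrt{d-1}$. If $d-1$ is a square, they are also at least $-\sqrt{d-1}$.
\end{theorem}

We can now prove the main theorem.

\begin{theorem}\label{main}
Every graph $G$ of maximum degree $d\geqslant10$ satisfies $R(G)\leqslant\sqrt{d-1}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{ajz}, we may assume that $d\geqslant11$, and we only need to show that $\lambda_{\lceil(n+1)/2\rceil}\geqslant-\theta$, where $n$ is the order of $G$. Suppose not. Then the number $n_0$ of low eigenvalues is at least $n/2$.

Write the characteristic polynomial of $G$ as a product of monic irreducible integer polynomials, repeated according to multiplicity. All their roots lie in $[-d,d]$. By Theorems~\ref{large} and~\ref{small}, inequality (\ref{bad}) fails for every factor. Summing over the factors, we obtain
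$$\sum_iC(\lambda_i)>\frac{\beta n}2+\gamma\Bigl(2\kappa+2c+\frac12\Bigr)\Bigl(n_0-\frac n2\Bigr)\geqslant\frac{\beta n}2.$$
This contradicts Lemma~\ref{moment}.
\end{proof}

The incidence graph of a projective plane of order $d-1$ has eigenvalues $\pm d$, each once, and $\pm\sqrt{d-1}$. Hence, if $d\geqslant10$ and $d-1$ is a prime power, then the largest HL-index of a graph of maximum degree $d$ is exactly $\sqrt{d-1}$. The first new cases are $d=12,14,18,20$.

Together with \cite{Mo} and Theorem~\ref{ajz}, Theorem~\ref{main} proves Mohar's conjecture for all $d\geqslant3$ other than $4,6,7,8,9$. In these five cases $\Lambda$ is larger and our discriminant estimates are too weak. They remain open.

\end{document}
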